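\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Short proofs of two extensions of Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and Sudakov proved that, for large $n$, every red-blue coloring of the pairs from $\{2,\ldots,n\}$ has a monochromatic clique $S$ with $\sum_{s\in S}1/\log s\ge 2^{-8}\log\log\log n$. We give a short proof of this theorem, with the constant $1/4-o(1)$. No weighted version of Ramsey's theorem is needed. Apart from the pigeonhole principle, we use only the Erd\H{o}s--Szekeres bound, read as a lower bound on the product of the red and blue clique numbers.

We also give a short proof of their second theorem, which finds in any $q$-coloring a monochromatic $K_k$ whose consecutive differences come in a prescribed order. The number of vertices required drops from $2^{k^{20q}}$ to $2^{k^{6q}}$.
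\end{abstract}

\section{Introduction}

Write $r(a,b)$ for the least $N$ such that every red-blue coloring of the edges of $K_N$ has a red $K_a$ or a blue $K_b$. The two basic estimates for these Ramsey numbers are the bound
\begin{equation}\label{ES}
r(a+1,b+1)\le\binom{a+b}{a}
\end{equation}
of Erd\H{o}s and Szekeres \cite{ES} and the bound $r(k,k)\ge 2^{k/2}$, for $k\ge2$, of Erd\H{o}s \cite{E47}. When the vertices are integers, one can ask about the position of a monochromatic clique as well as its size. Conlon, Fox and Sudakov \cite{CFS} proved two theorems of this kind (see also \cite[Section 3.6]{survey}). Our purpose is to give simpler proofs of both.

\subsection{Cliques of large weight}

The \emph{weight} of a set $S\subset\{2,\ldots,n\}$ is $w(S)=\sum_{s\in S}1/\log s$. Let $f(n)$ be the largest number such that every red-blue coloring of the pairs from $\{2,\ldots,n\}$ has a monochromatic clique of weight at least $f(n)$. Erd\H{o}s \cite{E81} asked whether $f(n)$ is unbounded and how fast it grows. R\"odl \cite{R} showed that it is unbounded and that $f(n)=O(\log\log\log n)$.

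For the upper bound, R\"odl groups the vertices $x$ into blocks according to the value of $\lfloor\log\log x\rfloor$. By the bound of Erd\H{o}s, each block can be colored so that its monochromatic cliques have weight $O(1)$. There are at most $1+\log\log n$ blocks. By the same bound, we can give each pair of blocks a single color so that a monochromatic clique meets only $O(\log\log\log n)$ blocks.

The main result of \cite{CFS} is the matching lower bound $f(n)\ge2^{-8}\log\log\log n$ for large $n$. We prove it with the constant $1/4-o(1)$, for which a rough sketch was given in \cite[Section 5.1]{CFS}.

\begin{theorem}\label{weight}
Every red-blue coloring of the pairs from $\{2,\ldots,n\}$ has a monochromatic clique $S$ with
\[
w(S)\ge\left(\tfrac14-o(1)\right)\log\log\log n .
\]
In particular, $f(n)=\Theta(\log\log\log n)$.
\end{theorem}

We keep R\"odl's plan of finding a block structure like the one above inside an arbitrary coloring. From \cite{CFS} we keep the idea of retaining a red and a blue clique in each block. The difficulty is that these two cliques may have very different sizes. In \cite{CFS} this is handled by proving a Ramsey theorem for graphs with two weights at each vertex, subject to a logarithmic balance condition, and checking that condition with a separate off-diagonal estimate. Our main observation is that these steps become unnecessary if one bounds the \emph{product} of the red and blue weights. The imbalance then cancels, and it is enough to apply \eqref{ES} inside the blocks and again between them.

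\subsection{Cliques with ordered differences}

Let $\pi$ be a permutation of $[k-1]=\{1,\ldots,k-1\}$. Integers $x_1<\cdots<x_k$ have \emph{type} $\pi$ if
\[
x_{\pi(1)+1}-x_{\pi(1)}>x_{\pi(2)+1}-x_{\pi(2)}>\cdots>x_{\pi(k-1)+1}-x_{\pi(k-1)}.
\]
Let $R(k;q)$ be the least $n$ such that every $q$-coloring of the pairs from $[n]$ has a monochromatic $K_k$ of each type. V\"a\"an\"anen asked whether this number exists. Alon and, independently, Erd\H{o}s, Hajnal and Pach \cite{EHP} showed that it does, and Alon conjectured that it is exponential in $k$ (see \cite{CFS} for the history). Shelah \cite{Sh} gave a double-exponential bound, and Conlon, Fox and Sudakov proved that $R(k;q)\le2^{k^{20q}}$.

\begin{theorem}\label{order}
For all positive integers $k$ and $q$, we have $R(k;q)\le 2^{k^{6q}}$.
\end{theorem}

As in \cite{CFS}, we fix the order of magnitude of each difference and assemble a clique from the two parts on either side of its largest difference. The proof in \cite{CFS} first finds a color satisfying a hereditary density condition with five parameters, and then embeds the clique in that color by a separate induction. We instead build cliques in all colors together, in a single induction, and record the progress in the digits of one integer.

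Both proofs use a counting form of dependent random choice, a method surveyed in \cite{FS} and brought to these problems in \cite{CFS}. In this form no color is chosen beforehand and many sets are treated at once. This also removes the inner of the two nested inductions in the original proof of Theorem \ref{weight}.

\medskip\noindent
{\bf Organization of the paper.} The counting lemma is in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4}, which are independent of each other, prove Theorems \ref{weight} and \ref{order}. The only outside result they use is \eqref{ES}. Section \ref{sec5} discusses the constant in Theorem \ref{weight}. Logarithms are to base $2$. Cliques are nonempty, and a single vertex is a clique in every color. A pair $(X,Y)$ of disjoint sets is \emph{monochromatic} if all edges between $X$ and $Y$ have the same color.

\section{A pigeonhole lemma}\label{sec2}

The lemma says that if a configuration occurs in every large subset of $U$, then some copy of it forms a monochromatic pair with a large part of each of several other sets.

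\begin{lemma}\label{php}
Let $t\ge1$ and $m\ge0$ be integers, and let $U,W_1,\ldots,W_m$ be disjoint nonempty vertex sets in a $q$-colored complete graph. Let $\mathcal F$ be a family of nonempty sets such that every subset of $U$ of size at least $q^{-mt}|U|$ contains a member of $\mathcal F$. Then there are $F\in\mathcal F$ with $F\subset U$ and sets $W_j'\subset W_j$ such that, for each $j$, the pair $(F,W_j')$ is monochromatic and
\[
|W_j'|\ge\frac{|W_j|}{q\,|\mathcal F|^{1/t}}.
\]
\end{lemma}

\begin{proof}
For $F\subset U$, let $W_j(F)$ be the set of vertices of $W_j$ that send only one color to $F$. Each list of vertices in $W_1^t\times\cdots\times W_m^t$ splits $U$ into at most $q^{mt}$ classes, according to the colors of the edges to the listed vertices. The largest class contains some $F\in\mathcal F$, and then the list lies in $W_1(F)^t\times\cdots\times W_m(F)^t$. Some $F$ arises from at least a $1/|\mathcal F|$ fraction of the lists, so
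\[
\prod_{j=1}^m\left(\frac{|W_j(F)|}{|W_j|}\right)^t\ge\frac1{|\mathcal F|}.
\]
No factor exceeds $1$, so each is at least $1/|\mathcal F|$. Divide $W_j(F)$ according to the color sent to $F$, and let $W_j'$ be the largest part.
\end{proof}

\section{Finding a clique of large weight}\label{sec3}

We use the Erd\H{o}s--Szekeres bound through the following standard consequence.

\begin{lemma}\label{product}
Every red-blue coloring of $K_N$ has a red clique $R$ and a blue clique $B$ with $\sqrt{|R||B|}\ge\frac12\log N-1$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the red and blue clique numbers, and let $g=\lceil\sqrt{ab}\,\rceil$. As $a+b\ge2\sqrt{ab}$, we have $(a-i)(b-i)\le(g-i)^2$ for $0\le i\le\min(a,b)$. Hence, by \eqref{ES},
\[
N<\binom{a+b}{a}=\sum_j\binom aj\binom bj\le\sum_j\binom gj^2\le4^g. \qedhere
\]
\end{proof}

Here is the plan. We take $d$ blocks of rapidly growing size. In each we find a red and a blue clique whose weights have product at least about $1/4$, and Lemma \ref{php} lets us do so with only one color between any two blocks. On many blocks the red weight is nearly the same. Applying Lemma \ref{product} to these blocks gives a red and a blue clique whose weights have product at least about $\frac14\cdot\frac14\log^2d$.

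\begin{proof}[Proof of Theorem \ref{weight}]
Let $n$ be large and let $d$ be the largest integer with $d^{5d}\le\log n$, so that $\log d=(1-o(1))\log\log\log n$. We may assume that no monochromatic clique has weight more than $d$. For $i\in[d]$, put
\[
L_i=d^{5i},\qquad V_i=\{2^{L_i-1}+1,\ldots,2^{L_i}\}.
\]
Each vertex of $V_i$ has weight at least $1/L_i$, so monochromatic cliques in $V_i$ have at most $dL_i$ vertices.

Put $\gamma=\frac12-\frac2d$. Let $\mathcal F_i$ consist of the sets $R\cup B\subset V_i$, where $R$ is a red clique, $B$ is a blue clique and $w(R)w(B)\ge\gamma^2$. Then $|\mathcal F_i|\le|V_i|^{2dL_i}\le2^{2dL_i^2}$. By Lemma \ref{product},
\begin{equation}\label{rich}
\text{every subset of $V_i$ of size at least $2^{(1-2/d)L_i}$ contains a member of $\mathcal F_i$.}
\end{equation}

We first choose sets $F_i\in\mathcal F_i$ so that all pairs $(F_i,F_j)$ with $i<j$ are monochromatic. Start with $W_j=V_j$ for all $j$. For $i=1,\ldots,d$ in turn, apply Lemma \ref{php} to $U=W_i$ and $W_{i+1},\ldots,W_d$, with $\mathcal F=\mathcal F_i$ and $t=L_i/d^2$. Call the resulting set $F_i$, and replace $W_j$ by $W_j'$ for each $j>i$. This divides $|W_j|$ by at most $2|\mathcal F_i|^{1/t}\le2^{3d^3L_i}$. So when step $i$ begins,
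\[
\log|W_i|\ge L_i-1-3d^3\sum_{h<i}L_h\ge L_i-1-\frac{6L_i}{d^2}\ge\left(1-\frac1d\right)L_i .
\]
Thus $2^{-dt}|W_i|\ge2^{(1-2/d)L_i}$, and \eqref{rich} shows that the lemma does apply at step $i$.

Write $F_i=R_i\cup B_i$ as in the definition of $\mathcal F_i$, and put $\epsilon=1/\log d$. The weights $w(R_i)$ lie in $[\gamma^2/d,d]$, which is covered by $O(\log^2d)$ intervals of the form $[x,(1+\epsilon)x]$. Hence there are $x>0$ and a set $I\subset[d]$ of size $\Omega(d/\log^2d)$ such that
\[
w(R_i)\ge x\quad\text{and}\quad w(B_i)\ge\frac{\gamma^2}{(1+\epsilon)x}\qquad\text{for all }i\in I.
\]
Give each pair $ij$ from $I$ the color of $(F_i,F_j)$. By Lemma \ref{product}, $I$ contains a red clique $X$ and a blue clique $Y$ with $\sqrt{|X||Y|}\ge(\frac12-o(1))\log d$. In the original coloring, $R=\bigcup_{i\in X}R_i$ is a red clique, $B=\bigcup_{i\in Y}B_i$ is a blue clique, and
\[
\sqrt{w(R)w(B)}\ge\sqrt{|X|\,x\cdot|Y|\,\frac{\gamma^2}{(1+\epsilon)x}}\ge\left(\frac14-o(1)\right)\log d .
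\]
The heavier of $R$ and $B$ is the required clique.
\end{proof}

\section{Finding a clique of a given type}\label{sec4}

Theorem \ref{order} is trivial for $k=1$. For $q=1$ we may use the differences $1,\ldots,k-1$ in the required order. So let $k,q\ge2$, and put
\[
H=k^q,\qquad t=2qkH^2,\qquad D=q^{2t},\qquad M=D^H,\qquad n=M^H .
\]
These choices give $n^{qk}=q^{t^2}$. Since $4q\log q\le2^{2q-1}\le k^{2q-1}$, they also give
\[
\log n=(4q\log q)\,k^{4q+1}\le k^{6q}.
\]
Fix a permutation $\pi$ of $[k-1]$ and a coloring of the pairs from $[n]$ with colors $0,\ldots,q-1$. Define the \emph{rank} $\rho:[k-1]\to\{0,\ldots,k-2\}$ by $\rho(\pi(j))=k-1-j$. We seek a monochromatic clique $x_1<\cdots<x_k$ in which $x_{s+1}-x_s$ increases strictly with $\rho(s)$.

The \emph{level} of a pair $x<y$ from $[n]$ is the integer $\ell$ with $M^\ell\le y-x<M^{\ell+1}$. Levels lie in $\{0,\ldots,H-1\}$, and we write each such number $\ell$ in base $k$ with $q$ digits $\ell_{q-1},\ldots,\ell_0$. In the next definition, the digit $\ell_i$ counts how many of the differences, starting from the smallest, have been arranged in color $i$.

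An \emph{$(i,\ell)$-sequence} is a sequence $x_1,\ldots,x_k$ of vertices, not necessarily distinct, such that
\begin{itemize}
\item if $\rho(s)<\ell_i$, then $x_s<x_{s+1}$ and the level of this pair begins with the digits $\ell_{q-1},\ldots,\ell_{i+1},\rho(s)$;
\item if $u<v$ and $\rho(u),\ldots,\rho(v-1)$ are all less than $\ell_i$, then the edge $x_ux_v$ has color $i$.
\end{itemize}
If $\ell_i=0$, every sequence qualifies. If $\ell_i=k-1$, an $(i,\ell)$-sequence is a clique of color $i$ and type $\pi$. Call a set \emph{$\ell$-good} if it contains an $(i,\ell)$-sequence for every color $i$.

The next lemma shows that joining two good sets makes progress, whichever color joins them.

\begin{lemma}\label{merge}
Let $X$ and $Y$ be $\ell$-good sets with $\max X<\min Y$. Suppose that all pairs in $X\times Y$ have level $\ell$ and color $i$, and that $\ell_i<k-1$. Then $X\cup Y$ is $\ell'$-good for some $\ell'$ with $\ell<\ell'<H$.
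\end{lemma}

\begin{proof}
Obtain $\ell'$ from $\ell$ by adding $1$ to the digit $\ell_i$ and setting all lower digits to $0$. The requirement for a color $j>i$ is unchanged, and that for a color $j<i$ is vacuous. For color $i$, take $(i,\ell)$-sequences $x_1,\ldots,x_k$ in $X$ and $y_1,\ldots,y_k$ in $Y$, and let $s$ be the index with $\rho(s)=\ell_i$. Then
\[
x_1,\ldots,x_s,y_{s+1},\ldots,y_k
\]
is an $(i,\ell')$-sequence. Indeed, the conditions within each of the two parts are inherited, all edges between the parts have color $i$, and the pair $x_s<y_{s+1}$ has level $\ell$, which begins with the digits $\ell_{q-1},\ldots,\ell_{i+1},\rho(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Suppose that there is no monochromatic clique of type $\pi$. Then no set is $\ell$-good if some digit of $\ell$ is $k-1$. We prove the following by induction on $\ell=0,\ldots,H-1$.

\medskip
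\emph{If $S\subset[n]$ lies in an interval of $M^\ell$ integers and $|S|\ge D^\ell M^{\ell-1}$, then $S$ is $\ell'$-good for some $\ell'$ with $\ell\le\ell'<H$.}
\medskip

\noindent Taking $\ell=H-1$ and $S=[M^{H-1}]$ will give a contradiction, as every digit of $H-1$ is $k-1$.

For $\ell=0$, the set $S$ is nonempty and hence $0$-good. Assume the statement for some $\ell<H-1$, and let $S$ be a counterexample for $\ell+1$. So $S$ lies in an interval of $M^{\ell+1}$ integers, $|S|\ge D^{\ell+1}M^\ell$, and no subset of $S$ is $\ell'$-good with $\ell'>\ell$.

Cut this interval into $M$ intervals of $M^\ell$ integers. Those with fewer than $\frac12D^{\ell+1}M^{\ell-1}$ elements of $S$ together contain at most half of $S$, so there are at least $\frac12D^{\ell+1}\ge3$ others. Let $U$ and $W$ be the parts of $S$ in the first and the last of these others. A whole interval lies between them, so every pair in $U\times W$ has level $\ell$. Since $D/2\ge q^{t+1}$, any subset of $U$ or $W$ of relative size at least $q^{-t-1}$ has at least $D^\ell M^{\ell-1}$ elements. By induction and the choice of $S$, every such subset is $\ell$-good.

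Let $\mathcal F$ be the family of $\ell$-good sets with at most $qk$ elements. Every $\ell$-good set contains a member of $\mathcal F$, and $|\mathcal F|\le n^{qk}=q^{t^2}$. Lemma \ref{php} with $m=1$ gives an $\ell$-good set $X\subset U$ and a set $Y\subset W$ such that $(X,Y)$ is monochromatic and $|Y|\ge q^{-t-1}|W|$. So $Y$ is also $\ell$-good. By Lemma \ref{merge}, $X\cup Y$ is $\ell'$-good for some $\ell'>\ell$, contrary to the choice of $S$.
\end{proof}

\section{Further remarks}\label{sec5}

\subsection{Beyond the constant $1/4$}

Let $\mu(N)$ be the minimum of $\sqrt{ab}$ over all red-blue colorings of $K_N$, where $a$ and $b$ are the red and blue clique numbers, and let $\mu=\liminf\mu(N)/\log N$. Lemma \ref{product} and the bound of Erd\H{o}s give $\frac12\le\mu\le2$. In the proof of Theorem \ref{weight}, we may take $\gamma$ to be any positive constant less than $\mu$ and use the definition of $\mu$ in place of Lemma \ref{product}. This gives
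\begin{equation}\label{mu}
f(n)\ge(\mu^2-o(1))\log\log\log n .
\end{equation}

In fact $\mu^2>1/4$. To see this, take a sequence of colorings with $N\to\infty$ and $\sqrt{ab}/\log N\to\mu$. We may assume that $b\le a$ and that $b/a$ tends to a limit $\lambda$. Then $\lambda>0$, since otherwise \eqref{ES} would give $\log N\le b\log(2ea/b)=o(\sqrt{ab})$. Campos, Griffiths, Morris and Sahasrabudhe \cite[Theorem 1.2]{CGMS} proved that there is $\delta>0$ with $r(k,\ell)\le e^{-\delta\ell+o(k)}\binom{k+\ell}{\ell}$ for all $\ell\le k$. With the binomial estimate from Lemma \ref{product}, this yields $N\le e^{-\delta b+o(a)}4^{\sqrt{ab}}$ along our sequence. Hence $1/\mu\le2-\delta\sqrt\lambda<2$.

\subsection{The asymptotics of $f(n)$}

If Ramsey numbers have exponential growth rates, then nothing is lost by passing to the product of the two weights.

\begin{proposition}
If $\lim_{k\to\infty}k^{-1}\log r(k,\lceil\lambda k\rceil)$ exists for every $\lambda\in(0,1]$, then
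\[
f(n)=(\mu^2+o(1))\log\log\log n .
\]
\end{proposition}

\begin{proof}
By \eqref{mu}, only the upper bound is needed. Take the sequence of colorings and the number $\lambda$ from above, and let $c$ be the corresponding limit. Along this sequence $\log N\le(c+o(1))a$, so $c\ge\sqrt\lambda/\mu$. By the definition of $c$, every $K_N$ has a coloring with red clique number at most $(1/c+o(1))\log N$ and blue clique number at most $(\lambda/c+o(1))\log N$.

Fix $\epsilon>0$. As in \cite[Section 5.1]{CFS}, split $\{2,\ldots,n\}$ into the $O_\epsilon(\log\log n)$ blocks given by $(1+\epsilon)^i\le\log x<(1+\epsilon)^{i+1}$. Use the colorings just described inside the blocks, and use one of them between the blocks with red and blue exchanged. Ignore a bounded number of initial blocks, whose total weight is $O_\epsilon(1)$. A red clique meets at most $(\lambda/c+o(1))\log\log\log n$ of the other blocks and has weight at most $(1+2\epsilon)/c$ in each. A blue clique meets at most $(1/c+o(1))\log\log\log n$ of them and has weight at most $(1+2\epsilon)\lambda/c$ in each. As $\lambda/c^2\le\mu^2$ and $\epsilon$ is arbitrary, the result follows.
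\end{proof}

Conlon, Fox and Sudakov \cite[Conjecture 5.1]{CFS} conjectured that $f(n)=(c_0^{-2}+o(1))\log\log\log n$, where $c_0=\lim k^{-1}\log r(k,k)$. Under the hypothesis of the proposition, their conjecture is equivalent to $\mu=1/c_0$. This says that the product of the two clique numbers is asymptotically minimized when they are equal.

\end{document}
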